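\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}

\newcommand{\V}{\mathsf{V}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\title{The indestructibility of extremal ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ditor, a lower finite lattice of breadth $n$ has cardinality at most $\aleph_{n-1}$, and one that attains this bound is not a proper ideal of any lower finite lattice of breadth $n$. We prove in $\mathsf{ZFC}$ that the latter property survives every strategically bounding forcing, even one that collapses the lattice to cardinality $\aleph_1$. It follows that every maximal $3$-ladder is indestructible by $\sigma$-closed forcing, which answers a question of Notaro. The theorem also gives a short proof of Notaro's solution to Ditor's problem that does not use $\mathsf{CH}$. In particular, there is no $3$-ladder of cardinality $\aleph_2$ after adding any number of random reals to the L\'evy collapse of a Mahlo cardinal, or after iterating Sacks forcing up to a Mahlo cardinal.
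\end{abstract}

\subjclass[2020]{Primary 03E35, Secondary 03E05, 03E55, 06A07}
\keywords{lattice, breadth, ladder, maximal ladder, Ditor's problem, bounding game, random reals, Sacks forcing}
\maketitle

A lattice is \emph{lower finite} if its principal ideals are finite. It is an \emph{$n$-ladder} if, in addition, none of its elements has more than $n$ lower covers. Ditor~\cite{Ditor} showed that $n$-ladders have breadth at most $n$, and that lower finite lattices of breadth at most $n$ have at most $\aleph_{n-1}$ elements. We call a lower finite lattice \emph{$n$-extremal} if it has breadth $n$ and cardinality $\aleph_{n-1}$.

Ditor asked whether a $3$-ladder can have $\aleph_2$ elements. Wehrung~\cite{Wehrung} built one from a fragment of Martin's Axiom and one from a morass. Notaro obtained them from $\square_{\omega_1}$~\cite{NotaroSquares} and from Cohen reals~\cite{NotaroMaximal}. He then solved the problem by proving that no $3$-extremal lattice exists once a Mahlo cardinal has been L\'evy collapsed to $\omega_2$~\cite{Notaro}.

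Behind the problem lies a question of absoluteness. Following~\cite{NotaroMaximal}, an $n$-ladder is \emph{maximal} if no $n$-ladder has a proper ideal isomorphic to it. An $n$-ladder with $\aleph_{n-1}$ elements is maximal for reasons of size. These reasons disappear when $\aleph_{n-1}$ is collapsed, so one would like to know whether the ladder can then be extended. The following was asked in \cite[Question~3]{NotaroMaximal} and again in \cite[Question~5]{Notaro}.

\begin{question*}
Does a maximal $3$-ladder stay maximal in all $\sigma$-closed forcing extensions?
\end{question*}

The closest earlier result is \cite[Proposition~5.1]{Notaro}. It gives a positive answer for those $3$-ladders of cardinality $\aleph_2$ whose filters of projected upper cones are non-meager, a condition that can fail. The solution of Ditor's problem works around the remaining case by using $\mathsf{CH}$ and two separate reflection arguments.

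We answer the question with no assumption on the filters. Our theorem holds for every $n$ and for all \emph{strategically bounding} forcings (Definition~\ref{def:game}). This class contains the $\sigma$-closed forcings, the measure algebras and the countable support iterations of Sacks forcing.

\begin{maintheorem}\label{thm:main}
Let $P$ be an $n$-extremal lattice, with $n>0$. In every extension by a strategically bounding forcing, $P$ is not isomorphic to a proper ideal of a lower finite lattice of breadth at most $n$.
\end{maintheorem}

\begin{maincorollary}\label{cor:main}
Every maximal $3$-ladder is indestructible by $\sigma$-closed forcing. More generally, so is every maximal $n$-ladder of cardinality $\aleph_1$ or $\aleph_{n-1}$.
\end{maincorollary}

Theorem~\ref{thm:main} reduces the negative answer to Ditor's problem to a single reflection step. That step can be taken in many models besides the L\'evy collapse, and it can also be derived from a combinatorial hypothesis.

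\begin{maintheorem}\label{thm:models}
In each of the following situations there is no $3$-extremal lattice, and hence no $3$-ladder of cardinality $\aleph_2$.
\begin{enumerate}[label={\upshape (\arabic*)}]
\item There is a proper $\sigma$-ideal $\mathcal{I}$ on $\omega_2$, containing all singletons, such that $\mathcal{P}(\omega_2)/\mathcal{I}$ is strategically bounding.
\item A Mahlo cardinal is L\'evy collapsed to $\omega_2$, and then any number of random reals is added by a measure algebra.
\item Sacks forcing is iterated with countable support up to a Mahlo cardinal.
\end{enumerate}
\end{maintheorem}

Adding no random reals in (2) gives back Notaro's theorem. Adding many makes the negative answer consistent with an arbitrarily large $\mathrm{cov}(\mathcal{N})=2^{\aleph_0}$, whereas $\aleph_2$ Cohen reals force the positive answer~\cite{NotaroMaximal}.

These results extend the solution in~\cite{Notaro} and do not supersede it. They rely on one of its structural theorems (Theorem~\ref{thm:chain} below), and for this reason they are limited to extremal lattices. In particular, we do not settle the indestructibility of maximal $n$-ladders of intermediate cardinality, which can occur only for $n\ge4$.

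Section~\ref{sec:prel} recalls the bounding game and the lattice theory that we need. Section~\ref{sec:covering} contains the new argument, a covering theorem for cofinal meet-subsemilattices added by forcing. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:models} in Section~\ref{sec:models}. Section~\ref{sec:questions} discusses the hypotheses and what remains open.

\section{Preliminaries}\label{sec:prel}

\subsection{Set Theory}
Our set-theoretic notation follows~\cite{JechBook}. For a forcing $\bQ$ and $q\in\bQ$, the \emph{bounding game} below $q$ lasts $\omega$ rounds. In round $k$, Player~I plays a $\bQ$-name $\tau_k$ such that $q\Vdash\tau_k\in\V$, and Player~II answers with a finite set $F_k$.
\begin{center}
\begin{tabular}{cccccccc}
I & $\tau_0$ & & $\tau_1$ & & $\tau_2$ & & \dots \\
II & & $F_0$ & & $F_1$ & & $F_2$ & \dots
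\end{tabular}
\end{center}
Player~II wins if some $r\le q$ forces $\tau_k\in F_k$ for every $k$. This is the finite-choice version of the cut-and-choose game of Jech~\cite{JechGames}, phrased with names instead of maximal antichains. The following terminology is that of~\cite{GH}.

\begin{definition}\label{def:game}
A forcing is \emph{strategically bounding} if Player~II has a winning strategy in the bounding game below every condition.
\end{definition}

By letting Player~I list the values of a function, we see that a strategically bounding forcing has the following property:
\begin{equation}\label{eq:bounding}
\parbox{0.85\textwidth}{for each countable $A\in\V$ and each $f:A\to\V$ in the extension, there is in $\V$ a family $\langle F_a:a\in A\rangle$ of finite sets with $f(a)\in F_a$ for all $a\in A$.}
\end{equation}
Property~\eqref{eq:bounding} passes to complete subforcings. It also implies that ordinals of uncountable cofinality keep uncountable cofinality.

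The next two lemmas are standard.

\begin{lemma}\label{lemma:product}
If $\mathbb{C}$ is $\sigma$-closed and $\bB$ is a measure algebra, then $\mathbb{C}\times\bB$ is strategically bounding. In particular, so is $\mathbb{C}$.
\end{lemma}
\begin{proof}
Let $\mu$ be a strictly positive probability measure on $\bB$, and fix a condition $(s_0,b)$. Player~II keeps a decreasing sequence $\langle s_k:k\in\omega\rangle$ in $\mathbb{C}$ on the side.

Given $\tau_k$, she recursively picks decreasing conditions $t_\alpha\le s_k$ and pairwise disjoint nonzero $c_\alpha\le b$ such that $(t_\alpha,c_\alpha)$ decides $\tau_k$, until the $c_\alpha$ have join $b$. This happens at a countable stage, so the $t_\alpha$ have a lower bound $s_{k+1}$. She then picks finitely many $c_\alpha$ whose join $b_k$ satisfies $\mu(b-b_k)\le 2^{-k-2}\mu(b)$, and plays the corresponding values of $\tau_k$.

If $s$ is a lower bound of the $s_k$, then $(s,\bigwedge_k b_k)$ is a condition, and it witnesses her victory.
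\end{proof}

Let $\bS_\alpha$ be the countable support iteration of Sacks forcing of length $\alpha$. We use the following facts from~\cite{BL}.
\begin{enumerate}[label=(S\arabic*)]
\item If $\kappa$ is inaccessible, then $\bS_\kappa$ is $\kappa$-cc, preserves $\omega_1$ and forces $\kappa=\omega_2$.
\item If $\alpha<\beta$, then in an extension by $\bS_\alpha$ the quotient of $\bS_\beta$ is equivalent to a countable support iteration of Sacks forcing.
\item There are orderings $\le_{A,k}$, for finite $A\subseteq\alpha$ and $k\in\omega$, contained in the ordering of $\bS_\alpha$ and having two properties. First, if $p\Vdash\tau\in\V$, then some $q\le_{A,k}p$ forces $\tau$ into a finite set of $\V$. Second, if $p_{k+1}\le_{A_k,k}p_k$ for all $k$, where the $A_k$ increase and their union covers the supports of all the $p_k$, then the $p_k$ have a lower bound.
\end{enumerate}

\begin{lemma}\label{lemma:sacks}
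Every $\bS_\alpha$ is strategically bounding.
\end{lemma}
\begin{proof}
Player~II builds a sequence as in (S3), choosing the sets $A_k$ by bookkeeping. In round $k$ she plays a finite set into which $p_{k+1}$ forces $\tau_k$.
\end{proof}

\subsection{Lattices}
See~\cite{Gratzer} for general lattice theory. We write $P\uparrow x$, or just ${\uparrow}x$, for $\{y\in P:x\le y\}$, and dually ${\downarrow}x$. An \emph{ideal} is a nonempty downward closed set that is closed under joins. A lower finite lattice has \emph{breadth at most $n$} if every finite subset has the same join as one of its subsets of size at most $n$. Its \emph{breadth} is the least such $n$.

Let $P$ be a lower finite lattice and $I$ an ideal of $P$. For $x\in P$, let $\pi_I(x)$ be the greatest element of $I\cap{\downarrow}x$. The set $\pi_I[{\uparrow}x]$ is called a \emph{projected upper cone} in~\cite{Notaro}.

Now let $C$ be a cofinal meet-subsemilattice of $P$. For each $x\in P$, the set $C\cap{\uparrow}x$ is nonempty and closed under meets. As $P$ is lower finite, it has a least element, which we denote by
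\[
m_C(x)=\min(C\cap{\uparrow}x).
\]
Thus $C$ is itself a lower finite lattice. Its meets are those of $P$, and the join of $x,y\in C$ is $m_C(x\vee y)$. The breadth of $C$ always refers to this lattice structure. If $P$ is infinite, then $|C|=|P|$.

The following observation is extracted from the final step of \cite[\S4]{Notaro}.

\begin{lemma}\label{lemma:closed}
Let $C$ be a cofinal meet-subsemilattice of a lower finite lattice $P$, and let $I$ be an ideal of $P$. If $C\cap I$ is cofinal in $I$, then $\pi_I[C]\subseteq C$.
\end{lemma}
\begin{proof}
Given $c\in C$, pick $d\in C\cap I$ with $\pi_I(c)\le d$. Then $c\wedge d$ belongs to $I$ and lies between $\pi_I(c)$ and $c$. So $\pi_I(c)=c\wedge d\in C$.
\end{proof}

\subsection{Results of Ditor and Notaro}
We quote three results. The first combines \cite[Lemma~5.1]{Ditor} with \cite[Lemma~3.2]{Notaro}.

\begin{lemma}\label{lemma:cone}
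Let $I$ be an ideal of a lower finite lattice $P$, and let $x\in P$. Then $\pi_I[{\uparrow}x]$ is a cofinal meet-subsemilattice of $I$. If $P$ has breadth at most $n$ and $x\notin I$, then $\pi_I[{\uparrow}x]$ has breadth at most $n-1$.
\end{lemma}

\begin{theorem}[{Notaro, \cite[Theorem~3.3]{Notaro}}]\label{thm:chain}
If $I$ is a countably infinite ideal of an $n$-extremal lattice $P$, then $\pi_I[{\uparrow}z]$ is a chain for some $z\in P$.
\end{theorem}

\begin{theorem}[{Notaro, \cite[\S2]{NotaroMaximal}}]\label{thm:maximal}
Let $n>1$. An $n$-ladder fails to be maximal exactly when one of its cofinal meet-subsemilattices is an $(n-1)$-ladder.
\end{theorem}

\section{A covering theorem}\label{sec:covering}

In this section and the next, we fix a strategically bounding forcing $\bQ$ and a ccc complete subforcing $\bP$ of $\bQ$. We let $G$ be $\V$-generic for $\bQ$ and put $G_0=G\cap\bP$. The lattices that we consider belong to $\V[G_0]$. A trivial $\bP$ is enough for Theorem~\ref{thm:main}; the general case is needed for random reals.

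\begin{theorem}\label{thm:covering}
Let $n\ge2$. In $\V[G_0]$, let $P$ be an $n$-extremal lattice and let $N\subseteq P$ have cardinality less than $\aleph_{n-1}$. Let $C\in\V[G]$ be a cofinal meet-subsemilattice of $P$. Then there is an ideal $J\in\V[G_0]$ of $P$ such that:
\begin{enumerate}[label={\upshape (\arabic*)}]
\item $N\subseteq J$;
\item in $\V[G_0]$, $J$ has cardinality less than $\aleph_{n-1}$;
\item $C\cap J$ is cofinal in $J$.
\end{enumerate}
\end{theorem}

The idea is as follows. By Lemma~\ref{lemma:closed}, $C$ must meet the chain $U$ given by Theorem~\ref{thm:chain} for a suitable countable ideal. If covering fails, then $m_C$ maps a small ideal unboundedly far into $P$. We use this to set off an endless chain reaction. An element of $C\cap U$ lying above a certain finite set has to be far out in $P$, because it belongs to $C$. Being far out, it has to lie above a second finite set, because it belongs to $U$. This pushes it still further out, and so on. To arrange this, we must know each finite set one round in advance, and two applications of the pigeonhole principle provide that.

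\begin{proof}
Let $\lambda=\omega_{n-1}^{\V}=\omega_{n-1}^{\V[G_0]}$. We may assume that $P=(\lambda,\preceq)$. Throughout the proof, $\le$ and $<$ denote the ordering of the ordinals, while $\vee$, ${\uparrow}$ and ${\downarrow}$ refer to $\preceq$.

Fix a $\bP$-name $\dot\preceq$ for $\preceq$ and a condition $p\in G_0$ forcing that $(\lambda,\dot\preceq)$ is $n$-extremal. Since $\bP$ is ccc, for any $x,y<\lambda$ only countably many ordinals can be forced by an extension of $p$ to lie in ${\downarrow}(x\vee y)$. Hence there is in $\V$ a club $E\subseteq\lambda$ such that $p$ forces each $\zeta\in E$ to be an ideal.

\begin{claim}\label{claim:bounded}
For every $\nu<\lambda$, the set $m_C[\nu]$ is bounded in $\lambda$.
\end{claim}

The theorem follows from the claim. In $\V[G]$, choose an increasing sequence $\langle\nu_k:k\in\omega\rangle$ in $E$ with $N\subseteq\nu_0$ and $m_C[\nu_k]\subseteq\nu_{k+1}$. By~\eqref{eq:bounding}, its supremum $J$ is less than $\lambda$, and so $J\in E$. Thus $J$ is an ideal that is closed under $m_C$, and it satisfies (1)--(3).

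\begin{proof}[Proof of Claim~\ref{claim:bounded}]
Suppose that the claim fails for $\nu$. Fix a $\bQ$-name $\dot C$ for $C$ and a condition $q\le p$ forcing that $\dot C$ is a cofinal meet-subsemilattice of $(\lambda,\dot\preceq)$ and that $m_{\dot C}[\nu]$ is unbounded in $\lambda$. We work in $\V$. Let $\sigma$ be a winning strategy for Player~II in the bounding game below $q$.

\medskip\noindent\emph{Looking ahead.}
For $x<\lambda$ and $\zeta\in E$, let $\tau_{x,\zeta}$ be a name such that $q$ forces
\[
\tau_{x,\zeta}=\big(m_{\dot C}(x),\,y\big),\quad\text{where $y<\nu$ is least such that }m_{\dot C}(y)\ge\zeta.
\]
Player~I will only play names of this form, so we identify his partial plays with finite sequences $s$ of elements of $\lambda\times E$. For nonempty $s$, we may assume that the answer of $\sigma$ to $s$ is a finite subset of $\lambda\times\nu$. Let $b(s)\subseteq\lambda$ and $a(s)\subseteq\nu$ be its projections to the first and second coordinate.

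There are fewer than $\lambda$ finite subsets of $\nu$, and $\lambda$ is regular. So for each partial play $s$ and each $x<\lambda$ we can choose a finite set $a_1(s,x)\subseteq\nu$ such that
\[
Z_1(s,x)=\big\{\zeta\in E: a(s^\smallfrown\langle(x,\zeta)\rangle)=a_1(s,x)\big\}
\]
is unbounded in $\lambda$. Having fixed the function $a_1$, for the same reason we can choose, for all $s$ and all $x,x'<\lambda$, a finite set $a_2(s,x,x')\subseteq\nu$ such that
\[
Z_2(s,x,x')=\big\{\zeta\in Z_1(s,x): a_1(s^\smallfrown\langle(x,\zeta)\rangle,x')=a_2(s,x,x')\big\}
\]
is unbounded in $\lambda$.

\medskip\noindent\emph{The chain.}
Let $\theta$ be a large regular cardinal. Let $M\prec H(\theta)$ be countable and contain $\lambda$, $\bP$, $p$, $\dot\preceq$ and the functions $a,b,a_1,a_2,Z_2$. Put $I=M\cap\lambda$, and enumerate $I$ as $\langle x_k:k\in\omega\rangle$.

For $x,y\in I$, the countable set of possible elements of ${\downarrow}(x\vee y)$ belongs to $M$, and so it is a subset of $I$. Therefore $p$ forces that $I$ is a countably infinite ideal. By Theorem~\ref{thm:chain}, there is a $\bP$-name $\dot z$ such that
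\[
p\Vdash_{\bP}\ \dot U=\pi_I[{\uparrow}\dot z]\text{ is a chain.}
\]

In an extension by $\bP$ below $p$, let $c$ be a finite subset of $I$. Since $U$ is cofinal in $I$, there is $u_0\in U$ with $\bigvee c\preceq u_0$. Since $U$ is a chain, any $u\in U$ with $\bigvee c\not\preceq u$ belongs to the finite set ${\downarrow}u_0$. As $I$ has no largest ordinal, there is a least $e(c)\in I$ such that
\begin{equation}\label{eq:chain}
u\in U\text{ and }u\ge e(c)\quad\Longrightarrow\quad\textstyle\bigvee c\preceq u.
\end{equation}
Let $\dot e$ be a $\bP$-name for the function $e:[I]^{<\omega}\to I$. The forcing $\bP$ is ccc and satisfies~\eqref{eq:bounding}. Hence in $\V$ there are a set $\{p_j:j\in\omega\}$, predense below $p$, and functions $h_j:[I]^{<\omega}\to I$ such that
\[
p_j\Vdash_{\bP}\ \dot e(c)\le h_j(c)\text{ for every }c\in[I]^{<\omega}.
\]

\medskip\noindent\emph{The play.}
Still in $\V$, we define partial plays $s_k\in M$ of length $k$, starting with $s_0=\emptyset$. Suppose that $s_k$ is given. The finite set $d=a_2(s_k,x_k,x_{k+1})$ belongs to $M$, so $d\subseteq I$. The unbounded set $Z_2(s_k,x_k,x_{k+1})$ also belongs to $M$. By elementarity, we can pick
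\[
\zeta_k\in Z_2(s_k,x_k,x_{k+1})\cap M
\]
greater than $x_j$ and $h_j(d)$ for all $j\le k$. Let $s_{k+1}={s_k}^\smallfrown\langle(x_k,\zeta_k)\rangle$.

Put $c_k=a_1(s_k,x_k)$, which is a finite subset of $I$. By the definitions of $Z_1$ and $Z_2$, we have $a(s_{k+1})=c_k$ and $c_{k+1}=a_2(s_k,x_k,x_{k+1})$. Consequently,
\begin{equation}\label{eq:zeta}
\zeta_k>x_j\quad\text{and}\quad\zeta_k>h_j(c_{k+1})\qquad\text{whenever }j\le k.
\end{equation}
Also, $b(s_{k+1})$ is a finite set in $M$, so it is a subset of $I$. Since $\sigma$ is winning, there is $r\le q$ forcing that, for every $k$,
\begin{enumerate}[label=(\alph*)]
\item $m_{\dot C}(x_k)\in I$;
\item $m_{\dot C}(y)\ge\zeta_k$ for some $y\in c_k$.
\end{enumerate}

\medskip\noindent\emph{The contradiction.}
Pass to an extension by a generic filter containing $r$, and drop the dots from the names. Fix $j$ such that $p_j$ belongs to this filter. By (a), $C\cap I$ is cofinal in $I$. Let
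\[
u=\pi_I\big(m_C(z\vee\textstyle\bigvee c_j)\big).
\]
Then $u\in U$ and $\bigvee c_j\preceq u$. By Lemma~\ref{lemma:closed}, we also have $u\in C$.

Suppose that $k\ge j$ and $\bigvee c_k\preceq u$. Take $y\in c_k$ as in (b). From $y\preceq u$ and $u\in C$ we get $m_C(y)\preceq u$. The ordinal $\zeta_k\in E$ is an ideal that does not contain $m_C(y)$, so it does not contain $u$ either. Using~\eqref{eq:zeta}, we obtain
\[
u\ge\zeta_k>h_j(c_{k+1})\ge e(c_{k+1}).
\]
Now~\eqref{eq:chain} gives $\bigvee c_{k+1}\preceq u$.

By induction, $u\ge\zeta_k$ for all $k\ge j$. But $u\in I$, so $u=x_i$ for some $i$, and~\eqref{eq:zeta} gives $\zeta_k>u$ for all $k\ge i$. This is a contradiction.
\end{proof}
The theorem is proved.
\end{proof}

\section{The main result}\label{sec:main}

We keep the forcings $\bP$, $\bQ$ and the filters $G_0$, $G$ of the previous section. The covering theorem allows us to lower the breadth and the ground model cardinality together, one step at a time.

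\begin{theorem}\label{thm:maind}
Let $n>0$, and let $P$ be an $n$-extremal lattice in $\V[G_0]$. Then the following hold in $\V[G]$.
\begin{enumerate}[label={\upshape (\arabic*)}]
\item No cofinal meet-subsemilattice of $P$ has breadth at most $n-1$.
\item $P$ is not isomorphic to a proper ideal of a lower finite lattice of breadth at most $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:cone}, (2) follows from (1). We prove (1) by induction on $n$. For $n=1$, note that cofinal subsets of $P$ are infinite, while a lattice of breadth $0$ has one element.

Let $n\ge2$, and suppose that $C\in\V[G]$ is a cofinal meet-subsemilattice of $P$ of breadth at most $n-1$. In $\V[G_0]$, choose $N\subseteq P$ of cardinality $\aleph_{n-2}$, and let $J$ be given by Theorem~\ref{thm:covering}. In $\V[G_0]$ we have $|J|=\aleph_{n-2}$. In particular $J\ne P$, so we can pick $z\in C\setminus J$. Put
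\[
P'=\pi_J[P\uparrow z]\qquad\text{and}\qquad C'=\pi_J[C\uparrow z].
\]
The set $P'$ belongs to $\V[G_0]$. By Lemma~\ref{lemma:cone}, it is a cofinal meet-subsemilattice of $J$ of breadth at most $n-1$. In $\V[G_0]$ it has cardinality $\aleph_{n-2}$, so by Ditor's bound its breadth is exactly $n-1$. Thus $P'$ is $(n-1)$-extremal in $\V[G_0]$.

Since $C\cap J$ is cofinal in $J$, the ideal $J$ is closed under $m_C$. Hence $C\cap J$ is an ideal of the lattice $C$, and it does not contain $z$. By Lemma~\ref{lemma:closed}, the projection of $C$ onto this ideal is the restriction of $\pi_J$ to $C$. We can therefore apply Lemma~\ref{lemma:cone} inside $C$. It shows that $C'$ is a cofinal meet-subsemilattice of $C\cap J$ of breadth at most $n-2$.

So $C'$ is closed under the meets of $P$ and is cofinal in $J$. As $C'\subseteq P'\subseteq J$, it is a cofinal meet-subsemilattice of $P'$. This contradicts the induction hypothesis.
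\end{proof}

Theorem~\ref{thm:main} is the case of Theorem~\ref{thm:maind}(2) in which $\bP$ is trivial.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A $3$-ladder has cardinality at most $\aleph_2$. So it suffices to consider a maximal $n$-ladder $L$ such that either $|L|=\aleph_{n-1}$, or $n>1$ and $|L|\le\aleph_1$. In the first case $L$ is $n$-extremal, and we apply Theorem~\ref{thm:main} and Lemma~\ref{lemma:product}.

The second case is a routine absoluteness argument, similar to the proof of \cite[Theorem~7.9]{Wehrung}. Suppose that a condition $q$ of a $\sigma$-closed forcing forces $L$ not to be maximal. By Theorem~\ref{thm:maximal}, $q$ forces that some $\dot C$ is a cofinal meet-subsemilattice of $L$ and an $(n-1)$-ladder. List $L$ as $\langle x_\alpha:\alpha<\omega_1\rangle$. Choose a decreasing sequence $\langle q_\alpha:\alpha<\omega_1\rangle$ below $q$ such that $q_\alpha$ decides both $m_{\dot C}(x_\alpha)$ and the finite set $\dot C\cap{\downarrow}x_\alpha$. The set
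\[
D=\{x\in L: q_\alpha\Vdash x\in\dot C\text{ for some }\alpha\}
\]
is then a cofinal meet-subsemilattice of $L$ in the ground model. Since $q_\alpha$ forces $D\cap{\downarrow}x_\alpha=\dot C\cap{\downarrow}x_\alpha$, each element of $D$ has at most $n-1$ lower covers in $D$. By Theorem~\ref{thm:maximal}, this contradicts the maximality of $L$.
\end{proof}

\section{Negative answers to Ditor's problem}\label{sec:models}

This section proves Theorem~\ref{thm:models}. Its first part is the case $n=3$ of the following proposition.

\begin{proposition}\label{prop:ideal}
Suppose that $\mathcal{I}$ is a proper $\sigma$-ideal on $\omega_{n-1}$ containing all singletons, and that $\mathcal{P}(\omega_{n-1})/\mathcal{I}$ is strategically bounding. Then there is no $n$-extremal lattice.
\end{proposition}
\begin{proof}
Suppose that $P$ is an $n$-extremal lattice with underlying set $\lambda=\omega_{n-1}$. Let $H$ be the generic ultrafilter added by $\mathcal{P}(\lambda)/\mathcal{I}$. In $\V[H]$, let $K$ be the ultrapower of $P$ by $H$, formed with the functions $f:\lambda\to P$ of $\V$. By \L o\'s's theorem, $K$ is a lattice of breadth $n$.

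Given such an $f$, genericity and the $\sigma$-completeness of $\mathcal{I}$ imply that the number $|{\downarrow}f(\alpha)|$ is constant on a set in $H$. So $K$ is lower finite, again by \L o\'s's theorem. A function with finite range is constant on a set in $H$. Hence the classes of the constant functions form an ideal of $K$, which is isomorphic to $P$. This ideal omits the class of the identity function, contrary to Theorem~\ref{thm:main}.
\end{proof}

For instance, the hypothesis holds whenever $\mathcal{P}(\omega_{n-1})/\mathcal{I}$ has a $\sigma$-closed dense subset.

The other two parts use the following reflection argument, which is the one in the proof of \cite[Proposition~4.4]{Notaro}.

\begin{lemma}\label{lemma:reflection}
Let $\kappa$ be a Mahlo cardinal. Let $\bR$ be a $\kappa$-cc forcing that is the union of an increasing sequence $\langle\bR_\mu:\mu<\kappa\rangle$ of complete subforcings, and let $H$ be $\V$-generic for $\bR$. If $(\kappa,\preceq)\in\V[H]$ is a lower finite lattice, then there is $\mu<\kappa$, inaccessible in $\V$, such that $\mu$ is an ideal of $(\kappa,\preceq)$ and $(\mu,\preceq)\in\V[H\cap\bR_\mu]$.
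\end{lemma}
\begin{proof}
The ordinals that are ideals of $(\kappa,\preceq)$ contain a club of $\kappa$ in $\V[H]$. By the $\kappa$-cc, they contain a club of $\V$.

Fix a name $\dot\preceq$ for $\preceq$. For $\alpha,\beta<\kappa$, fix a maximal antichain $A_{\alpha\beta}$ of conditions deciding whether $\alpha\mathrel{\dot\preceq}\beta$. Each $A_{\alpha\beta}$ has size less than $\kappa$. So for club many $\mu$ we have $A_{\alpha\beta}\subseteq\bR_\mu$ whenever $\alpha,\beta<\mu$. Any inaccessible $\mu$ in both clubs is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}(2)]
Let $\kappa$ be Mahlo. For a set $X$, let $\bB_X$ be the measure algebra of $2^X$. A $\sigma$-closed forcing does not change $\bB_X$, so the model in question is an extension by
\[
\bR=\Coll(\omega_1,{<}\kappa)\times\bB_X
\]
for some $X\in\V$. This forcing is $\kappa$-cc, preserves $\omega_1$ and makes $\kappa=\omega_2$.

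Suppose that $P=(\kappa,\preceq)$ is a $3$-extremal lattice in the extension. Every element of $\bB_X$ depends on countably many coordinates, so $\preceq$ has a name that involves at most $\kappa$ coordinates of $X$. The corresponding intermediate extension has the same cardinals, and $P$ is $3$-extremal there. We may therefore assume that $X\subseteq\kappa$.

Let $H$ be the generic filter. Apply Lemma~\ref{lemma:reflection} to the forcings $\bR_\mu=\Coll(\omega_1,{<}\mu)\times\bB_{X\cap\mu}$ to obtain an inaccessible $\mu<\kappa$. Let $\mathsf{W}$ be the extension of $\V$ by the $\Coll(\omega_1,{<}\mu)$-part of $H$. Then $\mu=\omega_2^{\mathsf{W}}$, and the remaining part $\mathbb{C}$ of the L\'evy collapse is $\sigma$-closed in $\mathsf{W}$. In $\mathsf{W}$, put
\[
\bP=\bB_{X\cap\mu}\qquad\text{and}\qquad\bQ=\mathbb{C}\times\bB_X.
\]
Then $\bP$ is a ccc complete subforcing of $\bQ$, and $\bQ$ is strategically bounding by Lemma~\ref{lemma:product}.

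The model $\V[H\cap\bR_\mu]$ is an extension of $\mathsf{W}$ by $\bP$. In it, $(\mu,\preceq)$ is a lower finite lattice of cardinality $\aleph_2$ and breadth at most $3$, so it is $3$-extremal. The model $\V[H]$ is the corresponding extension of $\mathsf{W}$ by $\bQ$, and in it $(\mu,\preceq)$ is a proper ideal of $P$. This contradicts Theorem~\ref{thm:maind}, applied over $\mathsf{W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}(3)]
Let $\kappa$ be Mahlo and let $H$ be $\V$-generic for $\bS_\kappa$. By (S1), $\kappa=\omega_2$ in $\V[H]$. Suppose that $P=(\kappa,\preceq)$ is $3$-extremal in $\V[H]$. Apply Lemma~\ref{lemma:reflection} to $\langle\bS_\mu:\mu<\kappa\rangle$ to obtain an inaccessible $\mu<\kappa$.

By (S1) again, $(\mu,\preceq)$ is $3$-extremal in $\V[H\cap\bS_\mu]$. By (S2) and Lemma~\ref{lemma:sacks}, $\V[H]$ is an extension of this model by a strategically bounding forcing. Since $(\mu,\preceq)$ is a proper ideal of $P$, this contradicts Theorem~\ref{thm:main}.
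\end{proof}

By \cite[Corollary~2.4]{Notaro}, in all three situations of Theorem~\ref{thm:models} there is no $n$-extremal lattice for any $n\ge3$.

\section{Questions}\label{sec:questions}

In Theorem~\ref{thm:main}, ``strategically bounding'' cannot be replaced by ``proper''. Adding $\aleph_1$ Cohen reals gives every lower finite lattice of cardinality $\aleph_1$ a cofinal meet-subsemilattice that is a $2$-ladder~\cite[\S3]{NotaroMaximal}. So, for $n\ge3$, a $\sigma$-closed collapse followed by $\aleph_1$ Cohen reals destroys the maximality of any given $n$-ladder.

Some bound on the breadth of $P$ is also needed in Theorem~\ref{thm:maind}(1). Consider the lattice $[\omega_2]^{<\omega}$. After a $\sigma$-closed collapse of $\omega_2$ to $\omega_1$, the set $\omega_2^{\V}$ carries a $2$-ladder~\cite{Ditor}. The principal ideals of that ladder form a cofinal meet-subsemilattice of $[\omega_2^{\V}]^{<\omega}$ of breadth $2$. Our proof needs the breadth of $P$ to be as small as possible, since otherwise Theorem~\ref{thm:chain} is not available.

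\begin{question}
Let $P$ be a lower finite lattice of finite breadth and cardinality $\aleph_{n-1}$. Can a strategically bounding forcing add a cofinal meet-subsemilattice of $P$ of breadth less than $n$?
\end{question}

The first case left open by Corollary~\ref{cor:main} is the following.

\begin{question}
Is every maximal $4$-ladder of cardinality $\aleph_2$ indestructible by $\sigma$-closed forcing?
\end{question}

Finally, the proof of Claim~\ref{claim:bounded} depends on the answers of Player~II being finite. It therefore does not apply to iterations that add dominating reals.

\begin{question}
Is there a $3$-ladder of cardinality $\aleph_2$ after a countable support iteration of Laver or Mathias forcing of Mahlo length?
\end{question}

\end{document}
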